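\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\holo}{\mathcal{O}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\enmo}{End}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Oka manifolds determined by their endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Holomorphic self-mapping, semigroup, Oka manifold, complex Lie group,
automatic continuity}
\subjclass[2020]{32Q56, 32M05, 32H02, 20M20}

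\begin{document}

\begin{abstract}
We prove that an Oka manifold with two independent holomorphic functions is
determined, up to biholomorphic or anti-biholomorphic equivalence, by its
abstract semigroup of holomorphic endomorphisms. The manifold need not be Stein
or K\"ahler, and its functions need not separate points. One non-constant
function suffices for homogeneous Oka manifolds and in the quasi-projective
category. In particular, a connected complex Lie group is determined in this
way if and only if it carries a non-constant holomorphic function. We also show
that every faithful action of the endomorphisms of a Stein Oka manifold on a
second countable Hausdorff space contains a closed copy of the manifold.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bers \cite{Bers}, the ring of holomorphic functions on a plane
domain remembers the domain up to conformal or anti-conformal equivalence. Rubel
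asked whether the ring can be replaced by the semigroup $\enmo(X)$ of holomorphic
self-mappings, see \cite{Eremenko}. His question makes sense for every complex
manifold $X$, including those with too few functions for a theorem of Bers type
to hold. Such manifolds are the subject of this article. All manifolds are
assumed to be Hausdorff and second countable.

The constant mappings are the left zeros of $\enmo(X)$. This gives the following
observation of Schreier \cite{Schreier}.

\begin{lemma}\label{lem-schreier}
For every isomorphism of semigroups $\Phi\colon\enmo(X)\to\enmo(Y)$ there is a
unique bijection $\varphi\colon X\to Y$ with
$\Phi(e)=\varphi\circ e\circ\varphi^{-1}$ for all $e\in\enmo(X)$.
\end{lemma}

We use the terminology of \cite{Andrist, AZ}.

\begin{definition}
A bijection $\varphi\colon X\to Y$ of complex manifolds, not assumed to be
continuous, is \emph{conjugating} if
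$\varphi\circ\enmo(X)\circ\varphi^{-1}\subset\enmo(Y)$, and
\emph{iso-conjugating} if equality holds. We say that $X$ is \emph{determined by
its endomorphisms} if every iso-conjugating mapping from $X$ to a complex
manifold is biholomorphic or anti-biholomorphic.
\end{definition}

Hinkkanen \cite{Hinkkanen} treated the conjugating mappings of $\CC$, Eremenko
\cite{Eremenko} the Riemann surfaces with a non-constant bounded holomorphic
function, Merenkov \cite{Merenkov} the bounded domains in $\CC^n$, and Buzzard
and Merenkov \cite{BM} the space $\CC^n$ itself. Andrist \cite{Andrist} proved
that a Stein manifold containing a properly embedded complex line is determined
by its endomorphisms; the algebraic counterpart is due to Andrist and Kraft
\cite{AK}. Recently, Andrist and Zwonek \cite{AZ} settled the case of
$\CC_\ast$, of Stein manifolds that retract onto a properly embedded
$\CC_\ast$, and of pseudoconvex Reinhardt domains in $\CC^2$.

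In all these results the holomorphic functions separate the points of $X$. The
method of \cite{Andrist, AZ} depends on this, since its last step is an
embedding of $X$ into $\CC^N$ or $\CC_\ast^N$. We remove this restriction for
the class of Oka manifolds.

A connected $n$-dimensional manifold $X$ is \emph{strongly dominable} if for
every $x\in X$ there is a holomorphic mapping $s\colon\CC^n\to X$ with $s(0)=x$
and $ds_0$ invertible. Every Oka manifold has this property, by the Oka
principle with jet interpolation \cite[Theorem 5.4.4]{Forstneric}. So does every
homogeneous space of a complex Lie group and every toric manifold. Two functions
$f_1,f_2$ are \emph{independent} if $df_1\wedge df_2\not\equiv0$. Our main result
is the following.

\begin{theorem}\label{theorem-oka}
Let $X$ be a connected Oka manifold, or more generally a strongly dominable
manifold, with a non-constant holomorphic function. Let $\varphi\colon X\to Y$ be
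a conjugating mapping onto a complex manifold. Each of the following conditions
implies that $\varphi$ is biholomorphic or anti-biholomorphic:
\begin{enumerate}
\item\label{case-two} $X$ carries two independent holomorphic functions;
\item\label{case-homogeneous} $\aut(X)$ acts transitively on $X$;
\item\label{case-kahler} $Y$ is an open subset of a compact K\"ahler manifold.
\end{enumerate}
In the first two cases, $X$ is therefore determined by its endomorphisms.
\end{theorem}

Case \eqref{case-two} covers all Stein Oka manifolds of dimension at least two.
It also covers the blow-up of $\CC^n$ at a point, the total spaces of negative
line bundles over $\PP^n$, and $\CC^2\times Z$ for any connected Oka manifold
$Z$, for instance a complex torus or a Hopf manifold. In the last example the
functions are constant on the copies of $Z$, whatever its dimension.

For two classical families we obtain a necessary and sufficient condition.

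\begin{corollary}\label{corollary-classification}
Let $X$ be a connected manifold of positive dimension.
\begin{enumerate}
\item If $X$ is a complex Lie group, then it is determined by its endomorphisms
if and only if $\holo(X)\neq\CC$.
\item If $X$ is a quasi-projective toric manifold, then all iso-conjugating
mappings from $X$ to quasi-projective manifolds are biholomorphic or
anti-biholomorphic if and only if $\holo(X)\neq\CC$.
\end{enumerate}
\end{corollary}

Dominability cannot be replaced by the mere presence of entire curves, see
Proposition \ref{prop-counterexample}. One case remains open: if all functions
on $X$ are dependent, $X$ is not homogeneous and $Y$ is arbitrary, we only prove
that $\varphi$ is holomorphic or anti-holomorphic on a dense open set.

The proof starts from a statement about arbitrary complex manifolds. We write
$\overline Y$ for $Y$ with the conjugate complex structure; note that
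$\enmo(\overline Y)=\enmo(Y)$.

\begin{theorem}\label{theorem-invariance}
Let $X$ be a connected complex manifold with a non-constant holomorphic function
and a non-constant entire curve, and let $\varphi\colon X\to Y$ be conjugating.
After replacing $Y$ by $\overline Y$ if necessary, the mappings
\[
f\circ\varphi^{-1}\colon Y\to\CC \qquad\text{and}\qquad
\varphi\circ\gamma\colon\CC\to Y
\]
are holomorphic for all $f\in\holo(X)$ and all holomorphic
$\gamma\colon\CC\to X$. If $\varphi$ is iso-conjugating, then $Y$ is connected
and $f\mapsto f\circ\varphi^{-1}$ is an isomorphism $\holo(X)\to\holo(Y)$.
\end{theorem}

The curves need not be proper or injective, and they may lie in the level sets
of all functions. The continuity argument behind this theorem makes no use of
the complex structure of $Y$. It leads to our last result, in which neither
surjectivity nor a complex structure on the target is assumed. We denote by
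$C(Z,Z)$ the semigroup of continuous self-mappings of a space $Z$.

\begin{theorem}\label{theorem-actions}
Let $X$ be a strongly dominable Stein manifold of positive dimension, $Z$ a
second countable Hausdorff space, and $\Phi\colon\enmo(X)\to C(Z,Z)$ an injective
homomorphism of semigroups. Then there is a homeomorphism $\varphi$ of $X$ onto a
closed subset of $Z$ such that $\Phi(e)\circ\varphi=\varphi\circ e$ for all
$e\in\enmo(X)$.
\end{theorem}

\section{Conjugating mappings in one variable}

Hinkkanen \cite{Hinkkanen} proves continuity with the help of entire functions
that map a convergent sequence into $\QQ+i\QQ$, and \cite{AZ} follows him. There
the conjugating mapping is already known to be a field automorphism, so its
values on $\QQ+i\QQ$ are known. We keep the interpolation, but obtain a suitable
dense set from Baire's theorem, as in the proof of Blumberg's theorem
\cite{Blumberg}. No algebraic structure is then required.

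\begin{lemma}\label{lemma-interpolation}
Let $(c_j)$ be a sequence of pairwise distinct complex numbers with limit $c'$,
let $F\subset\CC$ be finite, and let $h_0\colon\CC\to\CC^m$ be holomorphic. Let
$B\subset\CC^m$ be an open ball containing $h_0(c')$, and let $D$ be a dense
subset of $B$. Then there is a holomorphic $h\colon\CC\to\CC^m$ with $h=h_0$ on
$F$ and $h(c_j)\in D$ for all large $j$.
\end{lemma}

\begin{proof}
After dropping finitely many terms, we may assume that no $c_j$, $j\geq1$, lies
in $F$, and that all $h_0(c_j)$ have distance greater than some $\eta>0$ from
$\CC^m\setminus B$. Put $R=\sup|c_j|$ and
\[
p_k(z)=\prod_{a\in F}(z-a)\prod_{j<k}(z-c_j).
\]
Choose $v_1,v_2,\ldots\in\CC^m$ successively so that
\[
|p_k(z)v_k|<2^{-k}\eta\ \text{ for } |z|\leq R+k,
\qquad h_0(c_k)+\sum_{j\leq k}p_j(c_k)v_j\in D.
\]
This is possible because $h_0(c_k)+\sum_{j<k}p_j(c_k)v_j$ lies in $B$ and
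$p_k(c_k)\neq0$. Since $p_j(c_k)=0$ for $j>k$, the mapping
$h=h_0+\sum_k p_kv_k$ has the required properties.
\end{proof}

\begin{proposition}\label{prop-continuity}
Let $Y$ be a second countable Hausdorff space. Let $g\colon Y\to\CC$ and
$\delta\colon\CC\to Y$ be set-theoretic mappings, with $\delta$ non-constant. If
$\delta\circ h\circ g$ is continuous for every $h\in\holo(\CC)$, then $g$ is
continuous.
\end{proposition}

\begin{proof}
Fix two distinct values of $\delta$. Cover $Y$ by countably many open sets, the
closure of each omitting at least one of these values. By Baire's theorem, the
preimage under $\delta$ of one of these sets is somewhere dense. We thus find an
open set $V\subset Y$, a disc $B\subset\CC$ and a point $b\in\CC$ such that
\[
D:=B\cap\delta^{-1}(V)\ \text{ is dense in } B,\qquad \delta(b)\notin\overline V.
\]

Suppose that $g$ is discontinuous at $y$. Then there are points $y_j\to y$ such
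that the numbers $c_j=g(y_j)$ stay away from $c=g(y)$. After passing to a
subsequence, either $(c_j)$ is constant, or its terms are pairwise distinct and
tend to $\infty$ or to a number $c'\neq c$. In each case there is an entire
function $h$ with
\[
h(c)=b,\qquad h(c_j)\in D\ \text{ for all large } j.
\]
In the first two cases this is interpolation on a closed discrete set. In the
third we apply Lemma \ref{lemma-interpolation} with $F=\{c\}$ and an affine
function $h_0$ satisfying $h_0(c)=b$ and $h_0(c')\in B$.

The points $\delta\circ h\circ g(y_j)$ lie in $V$ for large $j$. They converge to
$\delta\circ h\circ g(y)=\delta(b)\notin\overline V$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-holomorphy}
Let $Y$ be a complex manifold. Let $g\colon Y\to\CC$ be a mapping with
uncountable image and $\delta\colon\CC\to Y$ a mapping with countable fibres. If
$\delta\circ h\circ g$ is holomorphic for every $h\in\holo(\CC)$, then $g$ and
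$\delta$ are both holomorphic or both anti-holomorphic.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-continuity}, $g$ is continuous. The holomorphic mapping
$u=\delta\circ g$ has uncountable image, so $du\neq0$ at some point. Choose a
holomorphic disc $\iota\colon\DD\to Y$ such that $u\circ\iota$ is biholomorphic
onto a locally closed submanifold of $Y$. Then $k=g\circ\iota$ is continuous and
injective. By invariance of domain, it is a homeomorphism onto an open set
$U\subset\CC$. Let $\kappa\colon U\to\DD$ be its inverse. We have
$\delta=u\circ\iota\circ\kappa$ on $U$. Hence, for every $h\in\holo(\CC)$,
\begin{equation}\label{eq-conjugate}
\kappa\circ h\circ k=(u\circ\iota)^{-1}\circ(\delta\circ h\circ g)\circ\iota
\end{equation}
is holomorphic on the open set where $h\circ k$ takes values in $U$.

We first show that $\kappa$ is smooth, using the averaging argument of Bochner
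and Montgomery \cite{BochnerMontgomery}. Fix $z_0\in U$ and put
$w_0=\kappa(z_0)$. For small $a\in\CC$, the functions $H_a(w)=\kappa(k(w)+a)$ are
holomorphic on a fixed disc around $w_0$ by \eqref{eq-conjugate}. They are
jointly continuous in $(a,w)$, and $H_0(w)=w$. Let $\chi\geq0$ be a smooth
function of integral one with small support around $0$, and set
\[
K(w)=\int H_a(w)\chi(a)\,dA(a).
\]
Then $K$ is holomorphic and uniformly close to the identity near $w_0$, so
$K'(w_0)\neq0$. The function $K(\kappa(z))=\int\kappa(z+a)\chi(a)\,dA(a)$ is
smooth near $z_0$, and therefore so is $\kappa$.

Next, apply \eqref{eq-conjugate} to $h(z)=z_0+i(z-z_0)$. Near $z_0$ we get
$\kappa\circ h=H\circ\kappa$ with $H$ holomorphic. Writing
$d\kappa_{z_0}(v)=\alpha v+\beta\overline v$ and $\lambda=H'(w_0)$, we find
\[
i\alpha=\lambda\alpha,\qquad -i\beta=\lambda\beta.
\]
Thus $\alpha\beta=0$, that is,
$\partial_z\kappa\cdot\partial_{\overline z}\kappa=0$ on $U$. As $\kappa$ is not
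constant, one factor is non-zero on a non-empty open set $U'\subset U$, and the
other vanishes there. Replacing $Y$ by $\overline Y$ and $\iota(w)$ by
$\iota(\overline w)$ if necessary, we may assume that $\kappa$ is holomorphic on
$U'$.

Let $\tau_a(z)=z+a$. For $z\in U'$ and $a\in\CC$ we have
\[
\delta(z+a)=(\delta\circ\tau_a\circ g)\bigl(\iota(\kappa(z))\bigr),
\]
so $\delta$ is holomorphic on all of $\CC$. Finally, given $y\in Y$, choose $a$
such that $\delta$ is an embedding on a disc $B$ around $g(y)+a$. Since $g$ is
continuous, $g+a=(\delta|_B)^{-1}\circ(\delta\circ\tau_a\circ g)$ near $y$. Hence
$g$ is holomorphic.
\end{proof}

\section{Invariance of functions and entire curves}

\begin{proof}[Proof of Theorem \ref{theorem-invariance}]
Let $f\in\holo(X)$ and $\gamma\colon\CC\to X$ be non-constant and holomorphic.
The mapping $g=f\circ\varphi^{-1}$ has uncountable image, and
$\delta=\varphi\circ\gamma$ has countable fibres. For every $h\in\holo(\CC)$,
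\[
\delta\circ h\circ g=\varphi\circ(\gamma\circ h\circ f)\circ\varphi^{-1}
\in\enmo(Y).
\]
By Proposition \ref{prop-holomorphy}, $g$ and $\delta$ are both holomorphic or
both anti-holomorphic. Neither is locally constant, so neither can be of both
types. Varying first $f$ and then $\gamma$, we see that the type is the same for
all pairs $(f,\gamma)$. This proves the first assertion.

Now let $\varphi$ be iso-conjugating. A disconnected manifold has an
endomorphism with exactly two values, and $X$ has none. So $Y$ is connected, and
the first assertion applies to $\varphi^{-1}$. No further change of complex
structure is needed, because $\varphi^{-1}\circ\delta=\gamma$ is holomorphic.
Hence $f'\circ\varphi\in\holo(X)$ for all $f'\in\holo(Y)$.
\end{proof}

\begin{remark}
If $X$ is Stein and $\varphi$ is iso-conjugating, we may apply Theorem
\ref{theorem-invariance} to the components of an embedding $X\to\CC^N$. For
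smooth $Y$, this recovers the results of \cite{Andrist} and \cite{AZ} on Stein
manifolds containing $\CC$ or $\CC_\ast$.
\end{remark}

With two functions, we can pass from entire curves to entire surfaces.

\begin{proposition}\label{prop-surfaces}
In the situation of Theorem \ref{theorem-invariance}, with the complex structure
on $Y$ chosen as there, assume that $X$ has two independent holomorphic
functions. Then $\varphi\circ S$ is holomorphic for every holomorphic
$S\colon\CC^2\to X$.
\end{proposition}

\begin{proof}
Let $F\colon X\to\CC^2$ be given by the two functions. The mapping
$G=F\circ\varphi^{-1}$ is holomorphic, and its image $F(X)$ has interior points.
By Sard's theorem, $G$ is a submersion at some point. So there are a ball
$B\subset\CC^2$ and a holomorphic $\sigma\colon B\to Y$ with
$G\circ\sigma=\mathrm{id}$. For $a\in\CC^2$, consider the endomorphism
$e_a(x)=S(F(x)+a)$ of $X$. Then
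\[
\varphi\circ S(z+a)=(\varphi\circ e_a\circ\varphi^{-1})(\sigma(z)),\qquad z\in B.
\]
The right-hand side is holomorphic in $z$, and $a$ is arbitrary.
\end{proof}

\section{Manifolds dominated by $\CC^n$}

\subsection{Mappings that are holomorphic along curves and surfaces}
Hartogs' theorem on separate holomorphy fails for mappings into manifolds,
already for the target $\PP^1$. The difficulty is that no open set needs to be
mapped into a chart. Gauthier and Zeron \cite{GZ} showed that for projective
spaces the theorem holds if one tests with pairs of variables. For an arbitrary
target we test with polynomial surfaces, and use the classical argument for
power series that converge on every line.

\begin{lemma}\label{lemma-hartogs}
Let $Y$ be a complex manifold and $\psi\colon\CC^n\to Y$ a mapping such that
$\psi\circ P$ is holomorphic for every polynomial mapping
$P\colon\CC^2\to\CC^n$. Then $\psi$ is holomorphic.
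\end{lemma}

\begin{proof}
The hypothesis is invariant under translations, so it suffices to work near $0$.
Let $w\colon N\to\CC^m$ be a chart centred at $\psi(0)$. For each $v\in\CC^n$ the
mapping $t\mapsto\psi(tv)$ is holomorphic, and hence
\begin{equation}\label{eq-series}
w(\psi(tv))=\sum_{k\geq1}P_k(v)t^k
\end{equation}
for $t$ in a disc around $0$ that depends on $v$. Clearly
$P_k(\lambda v)=\lambda^kP_k(v)$.

For $v,v'\in\CC^n$, the mapping $(t,\zeta)\mapsto\psi(t(v+\zeta v'))$ is
holomorphic on $\CC^2$ and equals $\psi(0)$ on $\{t=0\}$. It therefore maps a
neighbourhood of this line into $N$, and its Taylor coefficients
$\zeta\mapsto P_k(v+\zeta v')$ are entire. By Hartogs' theorem for
$\CC^m$-valued mappings, $P_k$ is entire. So it is a homogeneous polynomial
mapping of degree $k$.

By the convergence of \eqref{eq-series}, the closed sets
\[
\{v: |P_k(v)|\leq M^k\text{ for all }k\},\qquad M=1,2,\ldots,
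\]
cover $\CC^n$. One of them contains a closed ball, with centre $v_0$ and radius
$r$, say. As $P_k(v)$ is the coefficient of $\zeta^k$ in $P_k(v_0+\zeta v)$,
Cauchy's estimate gives $|P_k(v)|\leq(M|v|/r)^k$ for all $v$. Consequently
$\widetilde\psi=w^{-1}\circ\sum_kP_k$ is a holomorphic mapping on a small ball
$B$ around $0$. For every line $L$ through $0$, the mappings $\psi$ and
$\widetilde\psi$ are holomorphic on the disc $L\cap B$ and agree near $0$. By the
identity theorem they agree on $L\cap B$. Hence $\psi=\widetilde\psi$ on $B$.
\end{proof}

If only curves are available, Osgood's classical argument still gives the
following.

\begin{lemma}\label{lemma-osgood}
A separately holomorphic mapping $\psi\colon\CC^n\to Y$ into a complex manifold
is holomorphic on a dense open set.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let
$U\times D\subset\CC^{n-1}\times\CC$ be a polydisc. Fix a countable base of
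polydiscs $B\subset U$, and countably many compact sets $Q\subset Y$, each
contained in a chart, whose interiors cover $Y$. The sets
\[
\{t\in D:\psi(B\times\{t\})\subset Q\}
\]
are closed in $D$, because $\psi$ is continuous in $t$. They cover $D$ by the
induction hypothesis. One of them contains a disc $D'$. Then $\psi$ maps
$B\times D'$ into a chart, and Hartogs' theorem applies there.
\end{proof}

The next lemma is needed only for case \eqref{case-kahler}. It uses a theorem of
Shiffman \cite{Shiffman}, which rests on the extension theorem of Ivashkovich
\cite{Ivashkovich}: \emph{a separately holomorphic mapping from $\CC^2$ to a
compact K\"ahler manifold agrees almost everywhere with a meromorphic mapping.}

\begin{lemma}\label{lemma-kahler}
Let $M$ be a compact K\"ahler manifold and $\psi\colon\CC^2\to M$ a mapping such
that $\psi\circ p$ is holomorphic for every polynomial curve
$p\colon\CC\to\CC^2$. Then $\psi$ is holomorphic.
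\end{lemma}

\begin{proof}
Let $\mu$ be the meromorphic mapping given by Shiffman's theorem and $I$ its
discrete set of indeterminacy. By Lemma \ref{lemma-osgood}, $\psi=\mu$ on a
non-empty open set $U\subset\CC^2\setminus I$. If a polynomial curve $p$ meets
$U$, the identity theorem gives $\psi\circ p=\mu\circ p$ outside $p^{-1}(I)$.
Taking lines, we get $\psi=\mu$ outside $I$.

Suppose that $x\in I$. Let $\pi$ be a finite composition of point blow-ups over
$x$ such that $\widetilde\mu=\mu\circ\pi$ is holomorphic near $\pi^{-1}(x)$, and
let $\xi\in\pi^{-1}(x)$. Take a germ of a holomorphic curve through $\xi$ that is
not contained in $\pi^{-1}(x)$, and project it to $\CC^2$. Every germ that agrees
with this projection to sufficiently high order also lifts to a curve through
$\xi$. Among these germs is a polynomial curve $p$ that meets $U$: truncate the
Taylor series and add one term of higher degree. It follows that
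\[
\widetilde\mu(\xi)=\lim_{t\to0}\mu(p(t))=\lim_{t\to0}\psi(p(t))=\psi(x).
\]
So $\widetilde\mu$ is constant on $\pi^{-1}(x)$. Then $\mu$ extends continuously,
and hence holomorphically, to $x$. This contradiction shows that $I$ is empty.
\end{proof}

\subsection{Proof of Theorem \ref{theorem-oka}}

\begin{proof}
The manifold $X$ has positive dimension $n$ and contains non-constant entire
curves. So Theorem \ref{theorem-invariance} applies, and we choose the complex
structure on $Y$ accordingly. This does not affect condition
\eqref{case-kahler}. Let $\Omega\subset X$ be the open set of points near which
$\varphi$ is holomorphic.

Fix $x\in X$ and a holomorphic mapping $s\colon\CC^n\to X$ with $s(0)=x$ that is
biholomorphic near $0$. Put $\psi=\varphi\circ s$. By Theorem
\ref{theorem-invariance}, $\psi$ is holomorphic along every entire curve in
$\CC^n$. Lemma \ref{lemma-osgood} now gives $x\in\overline\Omega$. Thus $\Omega$
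is dense, without any of the three conditions. We show that each of them implies
$\Omega=X$.

In case \eqref{case-two}, the mapping $\psi\circ P=\varphi\circ(s\circ P)$ is
holomorphic for every polynomial mapping $P\colon\CC^2\to\CC^n$, by Proposition
\ref{prop-surfaces}. In case \eqref{case-kahler}, the same holds by Lemma
\ref{lemma-kahler}. In both cases $\psi$ is holomorphic by Lemma
\ref{lemma-hartogs}, and therefore $x\in\Omega$.

In case \eqref{case-homogeneous}, let $\alpha\in\aut(X)$. The identity
\[
\varphi=(\varphi\circ\alpha\circ\varphi^{-1})\circ\varphi\circ\alpha^{-1}
\]
shows that $\alpha(\Omega)\subset\Omega$. By transitivity, $\Omega=X$.

Hence $\varphi$ is a holomorphic bijection, and $Y$ is connected. Injectivity
gives $\dim Y\geq n$. Surjectivity and Sard's theorem give $\dim Y\leq n$. A
holomorphic bijection between manifolds of equal dimension is biholomorphic.
\end{proof}

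\section{Actions of endomorphisms on topological spaces}

Theorem \ref{theorem-actions} reduces to the following uniqueness statement. For
$X=\CC$ it says that only one second countable Hausdorff topology makes all
entire functions continuous.

\begin{proposition}\label{prop-topology}
Let $X$ be a strongly dominable Stein manifold of dimension $n\geq1$. Let
$\mathcal T$ be a second countable Hausdorff topology on the set $X$ for which
all elements of $\enmo(X)$ are continuous. Then $\mathcal T$ is the manifold
topology.
\end{proposition}

\begin{proof}
Topological terms refer to the manifold topology unless $\mathcal T$ is
mentioned. Apply Proposition \ref{prop-continuity} with $Y=(X,\mathcal T)$, with
$\delta$ a non-constant entire curve, and with $g\in\holo(X)$. It shows that
every holomorphic function is $\mathcal T$-continuous. Since $X$ embeds into some
$\CC^N$, the topology $\mathcal T$ is finer than the manifold topology.

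An uncountable second countable space has a non-isolated point. So there is a
sequence of pairwise distinct points $a_j$ with a $\mathcal T$-limit $a$. Passing
to a subsequence and using a coordinate of the embedding, we find
$f\in\holo(X)$ such that the numbers $f(a_j)$ are pairwise distinct and tend to
$f(a)=0$.

We claim that every $W\in\mathcal T$ lies in the closure of its interior
$\inte W$. Otherwise $X\setminus W$ is dense in a neighbourhood of some $x\in W$.
Take $s\colon\CC^n\to X$ with $s(0)=x$ and $ds_0$ invertible. For a small ball
$B$ around $0$, the set $D=B\setminus s^{-1}(W)$ is dense in $B$. Lemma
\ref{lemma-interpolation}, with $h_0=0$ and $F=\{0\}$, gives a holomorphic
$h\colon\CC\to\CC^n$ with $h(0)=0$ and $h(f(a_j))\in D$ for large $j$. The
endomorphism $s\circ h\circ f$ maps $a$ into $W$, but maps $a_j$ outside $W$ for
large $j$. This contradicts its $\mathcal T$-continuity and proves the claim.

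By the claim, $W\setminus\inte W$ is nowhere dense for each $W\in\mathcal T$. Let
$W$ run through a countable base of $\mathcal T$. By Baire's theorem, some point
$x_\ast$ lies in none of the sets $W\setminus\inte W$. Then every
$\mathcal T$-neighbourhood of $x_\ast$ is a neighbourhood of $x_\ast$.

Now let $x\in W\in\mathcal T$ be arbitrary, and take $s$ with $s(0)=x$ as before.
As $X$ is Stein, there is a holomorphic $G\colon X\to\CC^n$ with $G(x_\ast)=0$ and
$dG_{x_\ast}$ invertible. The endomorphism $e=s\circ G$ is biholomorphic near
$x_\ast$ and maps $x_\ast$ to $x$. The set $e^{-1}(W)\in\mathcal T$ is a
neighbourhood of $x_\ast$. Hence $W$ is a neighbourhood of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-actions}]
Let $c_x$ be the constant endomorphism with value $x$. Choose an entire curve
$\gamma$ with $\gamma(0)\neq\gamma(1)$. Since $\Phi$ is injective, there is
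$z\in Z$ with $\Phi(c_{\gamma(0)})(z)\neq\Phi(c_{\gamma(1)})(z)$. Define
\[
\varphi(x)=\Phi(c_x)(z).
\]
From $e\circ c_x=c_{e(x)}$ we get $\Phi(e)\circ\varphi=\varphi\circ e$.

Given $x\neq x'$, choose $f\in\holo(X)$ with $f(x)=0$ and $f(x')=1$. Then
$\Phi(\gamma\circ f)$ maps $\varphi(x)$ and $\varphi(x')$ to the distinct points
$\varphi(\gamma(0))$ and $\varphi(\gamma(1))$. So $\varphi$ is injective.
Proposition \ref{prop-topology}, applied to the topology induced by $\varphi$,
shows that $\varphi$ is a homeomorphism onto its image.

If the image were not closed, there would be pairwise distinct points $x_j$,
leaving every compact set of $X$, such that $\varphi(x_j)$ converges in $Z$.
Choose $f\in\holo(X)$ with $f(x_j)$ alternately $0$ and $1$. The continuous
mapping $\Phi(\gamma\circ f)$ sends the convergent sequence $\varphi(x_j)$ to a
sequence alternating between two distinct points. This is impossible.
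\end{proof}

\begin{remark}
In particular, $\enmo(X)$ does not act faithfully by continuous mappings on a
topological manifold of smaller dimension than $X$. If it acts faithfully on a
connected topological manifold $Z$ of the same dimension, then $\varphi$ is onto
by invariance of domain. The action is then conjugate to the standard one.
\end{remark}

\section{Counterexamples without functions or dominability}

In the absence of holomorphic functions, the discontinuous automorphisms of the
field $\CC$ come into play, as they do in the algebraic setting of \cite{AK}.

\begin{proof}[Proof of Corollary \ref{corollary-classification}]
A complex Lie group is homogeneous, and it is strongly dominable by means of its
exponential mapping. A toric manifold is covered by charts of the form
$\CC^k\times\CC_\ast^l$, and a quasi-projective manifold is open in a projective
one. So the condition $\holo(X)\neq\CC$ is sufficient, by cases
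\eqref{case-homogeneous} and \eqref{case-kahler} of Theorem \ref{theorem-oka}. We
now assume $\holo(X)=\CC$ and construct a discontinuous iso-conjugating mapping
$X\to X$.

(1) The adjoint representation is constant, so $X=\CC^n/\Gamma$ with $\Gamma$
discrete. No non-zero linear functional vanishes on $\Gamma$, so we may assume
that $\Gamma$ contains the standard basis. The derivative of an endomorphism is a
matrix of holomorphic functions on $X$ and hence constant. Therefore $\enmo(X)$
consists of the mappings $z\mapsto Az+b$ with $A\Gamma\subset\Gamma$.

Let $\Bbbk\subset\CC$ be the countable field generated by $i$ and the coordinates
of the points of $\Gamma$. It contains the entries of all these matrices $A$. Let
$\sigma$ be an automorphism of $\CC$ over $\Bbbk$ that interchanges two numbers
$t,t'$ which are algebraically independent over $\Bbbk$. Acting coordinatewise,
$\sigma$ induces a bijection $\varphi$ of $X$. It conjugates $Az+b$ to
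$Az+\sigma(b)$, so it is iso-conjugating. It fixes the dense image of $\Bbbk^n$
pointwise but moves the class of $(t,0,\ldots,0)$. Hence it is discontinuous.

(2) No non-trivial character of the torus is regular on $X$. So the primitive
generators $v_\rho$ of the rays of the fan positively span the whole space. For
rational numbers $a_\rho$ close to $|v_\rho|$, the inequalities
$\langle m,v_\rho\rangle\geq-a_\rho$ define a polytope whose inner facet normals
are exactly the $v_\rho$. Its normal fan defines a normal projective toric
variety $X'$ with the same rays as $X$. The varieties $X$ and $X'$ share the union
of their orbits of codimension at most one. By Levi's extension theorem, every
meromorphic function on $X$ extends from this open set to $X'$, and it is
rational by Chow's theorem.

Consequently every holomorphic endomorphism of $X$ is rational, and hence a
morphism of varieties. Since $X$ is defined over $\QQ$, a discontinuous
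automorphism of $\CC$ acts on $X$ and permutes these morphisms by conjugation.
This action is discontinuous on the open orbit.
\end{proof}

Finally, functions and entire curves alone do not determine a manifold, even if
there is an entire curve through every point.

\begin{proposition}\label{prop-counterexample}
Let $C$ and $C'$ be compact Riemann surfaces of different genera, both at least
three, without non-trivial automorphisms. Then the semigroups
$\enmo(\CC^2\times C)$ and $\enmo(\CC^2\times C')$ are isomorphic, although the
two manifolds are not homeomorphic.
\end{proposition}

\begin{proof}
Let $(e_1,e_2)$ be an endomorphism of $\CC^2\times C$. The component $e_1$ does
not depend on the point of $C$, because $C$ is compact. The component $e_2$ does
not depend on the point of $\CC^2$, because $C$ is hyperbolic. By the
Riemann--Hurwitz formula, $e_2$ is constant or the identity of $C$. The same holds
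for $C'$. So $\mathrm{id}\times\beta$ is iso-conjugating for every bijection
$\beta\colon C\to C'$. The first Betti numbers of the two manifolds differ.
\end{proof}

\end{document}
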